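\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Third Moment Phenomenon for Positive Polynomials:\\ A Lindeberg--Feller Theorem and Exact Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a polynomial with nonnegative coefficients in independent Bernoulli variables whose success probabilities are at most $p<1$. Examples include the number of red copies of a graph in a random vertex coloring, and subgraph counts in percolation on an arbitrary graph. We show that a single Lindeberg-type ratio $\lambda$ governs the normal approximation of $F$, with no restriction on the degree, the sparsity, or the structure of the polynomial. A sequence of such polynomials is asymptotically normal if and only if $\lambda\to0$. The Kolmogorov and Wasserstein distances to the normal law are $O(\lambda)$, and for $p<\frac12$ both are of exact order $\lambda$, with constants that depend only on $p$. In that range $\lambda$ is a truncated skewness, which gives a {\it third moment phenomenon} for the whole class: the standardized third moment bounds both distances. The threshold $\frac12$ is sharp. As applications, we extend Ruci\'nski's criterion for the normality of subgraph counts to subgraphs of arbitrary size, and we characterize the normality of motif counts under vertex sampling at all rates bounded away from one.
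\end{abstract}

\section{Introduction}

Let $\{X_i\}_{i\in V}$ be finitely many independent Bernoulli variables. For $S\subseteq V$ write $X_S:=\prod_{i\in S}X_i$. A {\it positive polynomial} is a random variable
\begin{equation}\label{eq:F}
F=\sum_{\varnothing\ne e\subseteq V}a_eX_e,\qquad a_e\ge0,
\end{equation}
with coefficients not all zero. It is the total weight of the hyperedges contained in a random subset of $V$. This is the setting of Janson's inequality \cite{Janson90}. It includes subgraph counts in random graphs, arithmetic progressions in random sets, and the motif counts used in network sampling.

When is $F$ approximately normal, and how good is the approximation? For linear $F$, the answers are the Lindeberg--Feller theorem, the Berry--Esseen theorem and its converses \cite{Feller,HallBarbour}. For copies of a fixed graph in $G(n,p)$, Ruci\'nski \cite{Rucinski} found the necessary and sufficient condition. For copies of a fixed graph among the sampled vertices of an arbitrary graph, Bhattacharya, Das, and Mukherjee \cite{BDM} gave a truncated fourth moment criterion, valid for sampling rates at most $\frac1{20}$. Recently, Athreya et al.\ \cite{ABD} discovered that for monochromatic edges under a biased two-coloring, it is already enough that the standardized {\it third} moment tends to zero. They showed that this condition is not necessary in the sparse regime, and they asked for the precise rate of convergence.

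In this paper we take up these questions for all positive polynomials. We give a necessary and sufficient condition for asymptotic normality whenever the success probabilities are bounded away from one (Theorem \ref{thm:LF}). When they are bounded above by a constant less than $\frac12$, we determine the distance to the normal law up to a constant factor (Theorem \ref{thm:rate}), and the third moment phenomenon follows (Corollary \ref{cor:third}). No constant in these results depends on the degree of $F$.

We state the results in Section \ref{sec:main} and apply them to subgraph counts in Section \ref{sec:app}. Section \ref{sec:remarks} compares them with earlier work and describes the proofs.

\subsection{Asymptotic Normality of Positive Polynomials}\label{sec:main}

Throughout, $0<p_i:=\P(X_i=1)\le p<1$ and $q:=1-p$. The $p_i$ may be unequal and arbitrarily small. Set $p_S:=\E X_S$ and
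$$\sigma^2:=\Var F,\qquad U:=\frac{F-\E F}{\sigma}.$$
Let $Z\sim N(0,1)$ have distribution function $\Phi$. The Kolmogorov and Wasserstein distances are
$$d_K:=\sup_{z\in\R}|\P(U\le z)-\Phi(z)|,\qquad d_W:=\sup_{h\ 1\text{-Lipschitz}}|\E h(U)-\E h(Z)|.$$
Write $e\sim f$ if $e\cap f\ne\varnothing$; in particular $e\sim e$. Define
$$Y_e:=\sum_{f\sim e}a_fX_{f\setminus e}.$$
This is the weight of the hyperedges that meet $e$ and are present, given that $e$ is present. Since $\sigma^2=\sum_{e\sim f}a_ea_fp_{e\cup f}(1-p_{e\cap f})$, we have
\begin{equation}\label{eq:var}
\sigma^2\le\sum_ea_ep_e\E Y_e\le\sigma^2/q.
\end{equation}
The {\it Lindeberg ratio} of $F$ is
\begin{equation}\label{eq:lambda}
\lambda:=\frac1{\sigma^2}\sum_ea_ep_e\,\E\Big[Y_e\min\Big\{1,\frac{Y_e}{\sigma}\Big\}\Big].
\end{equation}

\paragraph{Arbitrary Degree:} The first theorem characterizes asymptotic normality. In a sequence $\{F_n\}$, everything except the bound $p$ may depend on $n$.

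\begin{theorem}\label{thm:LF}
Fix $p<1$ and let $\{F_n\}$ be positive polynomials of arbitrary degrees. Then the following are equivalent:
\begin{itemize}
\item[$(a)$] $U_n\xrightarrow{D}N(0,1)$.
\item[$(b)$] $\lambda_n\to0$.
\item[$(c)$] For every $\varepsilon>0$, $\ \sum_ea_ep_e\E[Y_e\one\{Y_e>\varepsilon\sigma_n\}]=o(\sigma_n^2)$.
\end{itemize}
\end{theorem}

For linear $F$ we have $Y_{\{i\}}=a_{\{i\}}$, and $(c)$ is Lindeberg's condition. The next theorem shows that $\lambda$ also gives the rate.

\begin{theorem}\label{thm:rate}
The following hold for every positive polynomial.
\begin{itemize}
\item[$(i)$] $d_W\le6\lambda$ and $d_K\le C_p\lambda$, where $C_p$ depends only on $p$.
\item[$(ii)$] If $p<\frac12$, then, with absolute constants $c,C>0$,
$$c(1-2p)^2\lambda\le\min\{d_K,d_W\}\le\max\{d_K,d_W\}\le C\lambda.$$
\end{itemize}
\end{theorem}

Removing the truncation in \eqref{eq:lambda} gives $\lambda_3:=\sigma^{-3}\sum_ea_ep_e\E Y_e^2\ge\lambda$. For $p<\frac12$ this is comparable to the skewness of $F$.

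\begin{corollary}\label{cor:third}
Suppose $p<\frac12$. Then $\frac12(1-2p)\lambda_3\le\E U^3\le4\lambda_3$, and, with an absolute constant $C$,
$$\max\{d_K,d_W\}\le\frac{C}{1-2p}\,\E U^3.$$
If also $Y_e\le K\sigma$ whenever $a_e>0$, then both distances are of exact order $\E U^3$, with constants depending only on $p$ and $K$.
\end{corollary}

Thus the third moment condition is sufficient for every positive polynomial with $p<\frac12$, and its truncated form $\lambda_n\to0$ is necessary and sufficient. Neither Corollary \ref{cor:third} nor the lower bound in Theorem \ref{thm:rate} extends to $p=\frac12$ (Examples \ref{ex:third} and \ref{ex:half}).

\paragraph{Bounded Degree:} In this case $\lambda$ can be computed from first moments. For nonempty $T\subseteq V$, let
$$D(T):=\sum_{e\supseteq T}a_ep_{e\setminus T},\qquad
\ell:=\frac1{\sigma^2}\sum_{T\neq\varnothing}p_TD(T)^2\min\Big\{1,\frac{D(T)}\sigma\Big\}.$$
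The $D(T)$ are the coefficients of the orthogonal expansion $F-\E F=\sum_{T}D(T)\prod_{i\in T}(X_i-p_i)$. In particular,
\begin{equation}\label{eq:hoeffding}
\sigma^2=\sum_{T\ne\varnothing}D(T)^2\prod_{i\in T}p_i(1-p_i).
\end{equation}

\begin{prop}\label{ppn:degree}
If $F$ has degree at most $r$, then $C_r^{-1}\ell\le\lambda\le C_r\ell$, where $C_r$ depends only on $r$. Consequently, for fixed $r$ and $p<1$, $U_n\xrightarrow{D}N(0,1)$ if and only if
\begin{equation}\label{eq:explicit}
\sum_{T:\,D(T)>\varepsilon\sigma_n}p_TD(T)^2=o(\sigma_n^2)\qquad\text{for every }\varepsilon>0.
\end{equation}
\end{prop}

So in bounded degree, the criterion is the one we would obtain if the terms of the orthogonal expansion were independent. For $p<\frac12$, the same is true of the order of the error.

\subsection{Subgraph Counts and Motif Sampling}\label{sec:app}

Our first application allows the subgraph to change with $n$ in any way. It may, for instance, be spanning.

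\begin{corollary}\label{cor:gnp}
Let $H_n$ be a nonempty graph with at most $n$ vertices, none of them isolated. Let $F_n$ count its copies in $G(n,p_n)$, where $0<p_n\le p<1$. Conditionally on a given copy being present, let $Y_n$ count the copies that share an edge with it, including that copy. Put
$$\lambda_n^*:=\frac{\E[Y_n\min\{1,Y_n/\sigma_n\}]}{\E Y_n}.$$
Then $U_n\xrightarrow{D}N(0,1)$ if and only if $\lambda_n^*\to0$. Both distances are $O(\lambda_n^*)$, and they are of exact order $\lambda_n^*$ if $p<\frac12$.
\end{corollary}

The second application concerns a fixed motif in an arbitrary graph. The vertices are colored red (sampled) independently.

\begin{corollary}\label{cor:motif}
Fix a graph $H$ with $r$ vertices. Let $G_n$ be graphs that contain $H$, and let $\deg(T)$ be the number of copies of $H$ in $G_n$ whose vertex set contains $T$. Color each vertex red with probability $p_n\in(0,p]$, where $p<1$, and let $F_n$ count the red copies of $H$.
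\begin{itemize}
\item[$(i)$] $U_n\xrightarrow{D}N(0,1)$ if and only if \eqref{eq:explicit} holds with $D(T)=p_n^{r-|T|}\deg(T)$.
\item[$(ii)$] If $p_n=p$ is fixed, this condition is equivalent to $\max_v\deg(v)^2=o(\sum_v\deg(v)^2)$.
\item[$(iii)$] If $p_n=p<\frac12$ is fixed, then $d_K$, $d_W$, and $\E U_n^3$ are all of exact order
$$\frac{\sum_v\deg(v)^3}{(\sum_v\deg(v)^2)^{3/2}}.$$
\end{itemize}
\end{corollary}

Part $(i)$ gives a criterion without the restriction $p_n\le\frac1{20}$ of \cite{BDM}. Part $(ii)$ confirms the expectation of Mani and Mikulincer \cite{MM} that influential vertices are the decisive obstruction in this model.

\subsection{Remarks and Overview of Proofs}\label{sec:remarks}

The Wasserstein bound $d_W=O(\lambda_3)$ is essentially contained in the theorem of Barbour, Karo\'nski, and Ruci\'nski \cite{BKR} on decomposable random variables. For a fixed graph in $G(n,p)$, Kolmogorov bounds of the same order were obtained by R\"ollin \cite{Rollin} (for triangles), Privault and Serafin \cite{PS}, and Eichelsbacher and Redno\ss\ \cite{ER}. General Kolmogorov bounds for functions of independent variables, such as those in \cite{LRP}, contain the standard deviation of a quadratic expression, and so involve fourth-order sums. Normal and lognormal limits for some spanning subgraphs were found by Janson \cite{Janson94}.

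On Wiener chaos, Nourdin and Peccati \cite{NP} identified the exact total variation rate in terms of the third and fourth cumulants. Neufcourt and Viens \cite{NV} proved a third moment theorem for quadratic variations of stationary Gaussian sequences. To our knowledge, the necessity in Theorem \ref{thm:LF}, the Kolmogorov bound by $\lambda$, and the matching lower bounds are new for general positive polynomials.

\paragraph{Upper bounds:} We use Stein's method with the size-bias coupling that plants a hyperedge \cite{BRS,GR}. This produces a variable $\Gamma$ of mean one, and the usual argument pays $\sqrt{\Var\Gamma}$. We pay only the covariance of $\Gamma$ with bounded functions of $U$, which is $O(\lambda)$ for Lipschitz functions. For indicators, we apply Stein's identity a second time, weighted by a truncation of $\Gamma-1$. Iterating Stein's identity is familiar from asymptotic expansions \cite{Barbour}. Here it gives an inequality with the unknown covariance on both sides, and the coefficient on the right is $\frac12$. Monotonicity enters through Harris' inequality \cite{Harris} and a covariance comparison due to Newman \cite{Newman}.

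\paragraph{Necessity and lower bounds:} We refine Janson's estimate \cite{Janson90} for the Laplace transform $\E e^{-tU}$ so that it contains the exact variance (Proposition \ref{ppn:laplace}). Letting $t\to\infty$ shows that a Gaussian lower tail forces the Lindeberg condition. For $p<\frac12$, the estimate falls short of the Gaussian value by a multiple of $\lambda$ already at $t=1$, and this gives the lower bound.

\paragraph{Scope:} We do not treat success probabilities tending to one, or coefficients of both signs. The statistic of \cite{ABD} adds the red and the blue edges and is not itself a positive polynomial; our results apply to each color class. Its sparse regime does reduce to our setting (Example \ref{ex:mono}).

\subsection{Outline of the Paper}

Section \ref{sec:wass} sets up the coupling and proves the Wasserstein bound. Section \ref{sec:kol} proves the Kolmogorov bound, and Section \ref{sec:laplace} estimates the Laplace transform. Theorems \ref{thm:LF} and \ref{thm:rate} and Corollary \ref{cor:third} are proved in Section \ref{sec:proofs}, and the remaining statements in Section \ref{sec:degree}. Section \ref{sec:examples} contains the examples.

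\section{Wasserstein Convergence of $U$}\label{sec:wass}

In the proofs we scale the coefficients so that $\sigma=1$, and we sum only over hyperedges with $a_e>0$. With $\chi(x):=\min\{x^2,|x|\}$, we then have
$$\lambda=\sum_ea_ep_e\E\chi(Y_e).$$
Harris' inequality states that $\Cov(G,G')\ge0$ whenever $G$ and $G'$ are nondecreasing functions of $X=(X_i)_{i\in V}$.

For a function $G$ of $X$, let $G^S$ be its value after all coordinates in $S$ are set to $1$. Then $\E[X_SG]=p_S\E G^S$, and so
\begin{equation}\label{eq:plant}
\E[UG]=\sum_ea_ep_e\E[G^e-G].
\end{equation}
Put $\Delta_S:=U^S-U\ge0$, and let $\E_e$ denote expectation over the coordinates in $e$ alone. We have
$$\Delta_e=\sum_{f\sim e}a_fX_{f\setminus e}(1-X_{e\cap f}),\qquad
\bar Y_e:=\E_e\Delta_e=\sum_{f\sim e}a_fX_{f\setminus e}(1-p_{e\cap f}).$$
Therefore
\begin{equation}\label{eq:compare}
0\le\Delta_e\le Y_e,\qquad qY_e\le\bar Y_e\le Y_e.
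\end{equation}
The variables $Y_e$, $\bar Y_e$, and $G^e$ do not depend on the coordinates in $e$.

Let $c_{ef}:=a_ea_fp_{e\cup f}(1-p_{e\cap f})$. These numbers are symmetric and nonnegative, they vanish unless $e\sim f$, and they sum to $1$. Define
$$\Gamma:=\sum_ea_eX_e\bar Y_e=\sum_{e,f}c_{ef}\frac{X_{e\cup f}}{p_{e\cup f}}.$$
Then $\Gamma$ is nonnegative and nondecreasing, and $\E\Gamma=1$. For every $G$,
\begin{equation}\label{eq:Gamma}
\E[\Gamma G]=\sum_ea_ep_e\E[\Delta_eG^e],\qquad
\Cov(\Gamma,G)=\sum_{e,f}c_{ef}\E[G^{e\cup f}-G].
\end{equation}
For an absolutely continuous function $\varphi$, with a fixed version of $\varphi'$, set
$$R_e(\varphi):=\varphi(U^e)-\varphi(U)-\Delta_e\varphi'(U^e)=\int_U^{U^e}\big(\varphi'(x)-\varphi'(U^e)\big)\,dx,$$
and $\rho(\varphi):=\sum_ea_ep_e\E|R_e(\varphi)|$. Combining \eqref{eq:plant} and \eqref{eq:Gamma} gives
\begin{equation}\label{eq:stein}
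\E[U\varphi(U)-\varphi'(U)]=\Cov(\Gamma,\varphi'(U))+\sum_ea_ep_e\E R_e(\varphi).
\end{equation}

\begin{lemma}\label{lem:pair}
The variables $W_{ef}:=Y_e^f+Y_f^e$ are nondecreasing functions of $X$, and $\Delta_{e\cup f}\le W_{ef}$. Moreover,
$$\sum_{e,f}c_{ef}\E\min\{1,W_{ef}\}\le2\lambda,\qquad\sum_{e,f}c_{ef}\E W_{ef}\le2\lambda_3.$$
\end{lemma}

\begin{proof}
A hyperedge $g$ contributes to $\Delta_{e\cup f}$ only if it meets $e$ or $f$, and it then contributes at most $a_gX_{g\setminus(e\cup f)}$. Hence $\Delta_{e\cup f}\le W_{ef}$. For any function $b\ge0$,
\begin{equation}\label{eq:sizebias}
\sum_{f\sim e}a_fp_{f\setminus e}\E b(Y_e^f)=\E[Y_eb(Y_e)].
\end{equation}
Apply this with $b(y)=\min\{1,y\}$ and with $b(y)=y$. The two bounds follow because $b$ is subadditive, $c_{ef}$ is symmetric, and $c_{ef}\le a_ep_e\cdot a_fp_{f\setminus e}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
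Let $w\ge0$ be nonincreasing, and suppose that
$$|\varphi'(y)-\varphi'(x)|\le w(x)\min\{1,y-x\}\qquad\text{for all }x\le y.$$
Then $|\Cov(\Gamma,\varphi'(U))|\le2\lambda\E w(U)$ and $\rho(\varphi)\le\lambda\E w(U)$. In particular,
$$|\E[U\varphi(U)-\varphi'(U)]|\le3\lambda\E w(U).$$
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, Lemma \ref{lem:pair}, and Harris' inequality,
$$|\Cov(\Gamma,\varphi'(U))|\le\sum_{e,f}c_{ef}\E\big[w(U)\min\{1,W_{ef}\}\big]\le2\lambda\E w(U).$$
Also $|R_e(\varphi)|\le w(U)\chi(Y_e)$, and Harris' inequality gives $\E[w(U)\chi(Y_e)]\le\E w(U)\,\E\chi(Y_e)$. The last assertion follows from \eqref{eq:stein}.
\end{proof}

If $h$ is $1$-Lipschitz, the equation $\varphi'(x)-x\varphi(x)=h(x)-\E h(Z)$ has a solution with $\|\varphi'\|_\infty\le\sqrt{2/\pi}$ and $\|\varphi''\|_\infty\le2$ \cite[Lemma 2.4]{CGS}. Lemma \ref{lem:smooth} with $w\equiv2$ therefore gives
\begin{equation}\label{eq:wass}
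d_W\le6\lambda.
\end{equation}

\section{The Kolmogorov Bound}\label{sec:kol}

In this section, $A\lesssim B$ and $A=O(B)$ mean that $|A|\le C_pB$ for a constant $C_p$ depending only on $p$. The quantity we have to control is
$$M:=\sup_{y\in\R}\Cov(\Gamma,\one\{U>y\})\in[0,1].$$

\subsection{A Weighted Stein Identity}

The first lemma bounds a sum over connected triples of hyperedges. Without the weight $1/(1+|U^e|)$, the natural bound would be $\lambda_3$. The weight is what produces the truncation.

\begin{lemma}\label{lem:triple}
$\displaystyle\sum_ea_ep_e\E\Big[\frac{\Gamma^e-\Gamma}{1+|U^e|}\Big]\le\frac{4\lambda}{q}$.
\end{lemma}

\begin{proof}
The monomial of $\Gamma$ indexed by $f\sim g$ changes only if $e$ meets $f$ or $g$. By symmetry,
$$\Gamma^e-\Gamma\le2\sum_{f\sim e}\sum_{g\sim f}a_fa_gX_{(f\cup g)\setminus e}.$$
Hence the sum in the lemma is at most
$$2\sum_f\sum_{e\sim f}\sum_{g\sim f}a_ea_fa_g\E\Big[\frac{X_{e\cup f\cup g}}{1+|U|}\Big]
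=2\sum_fa_fp_f\E\Big[\frac{Y_f^2}{1+|U^f|}\Big].$$
Let $U_-:=\max\{-U,0\}$. Since $\Delta_f\le|U^f|+U_-$,
$$\frac{\Delta_f}{1+|U^f|}\le\min\{\Delta_f,1+U_-\}\le\min\{1,Y_f\}(1+U_-).$$
Neither $Y_f$ nor $U^f$ depends on the coordinates in $f$. So \eqref{eq:compare} and Harris' inequality give
$$q\,\E\Big[\frac{Y_f^2}{1+|U^f|}\Big]\le\E\Big[\frac{Y_f\Delta_f}{1+|U^f|}\Big]\le\E[\chi(Y_f)(1+U_-)]\le2\,\E\chi(Y_f),$$
where we used $\E U_-\le1$. Summing over $f$ completes the proof.
\end{proof}

For $0<\eta\le1$, let $\Psi_\eta:=\max\{-\eta,\min\{\eta,\Gamma-1\}\}$.

\begin{lemma}\label{lem:weighted}
If $\varphi$ is absolutely continuous and $|\varphi(x)|\le2/(1+|x|)$ for all $x$, then
$$\big|\E\big[\Psi_\eta\big(U\varphi(U)-\Gamma\varphi'(U)\big)\big]\big|\le\eta\rho(\varphi)+O(\lambda).$$
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_\eta$. Apply \eqref{eq:plant} to $\Psi\varphi(U)$, and the first identity in \eqref{eq:Gamma} to $\Psi\varphi'(U)$. This gives
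$$\E\big[\Psi\big(U\varphi(U)-\Gamma\varphi'(U)\big)\big]=\sum_ea_ep_e\E[\Psi^eR_e(\varphi)]+\sum_ea_ep_e\E[(\Psi^e-\Psi)\varphi(U)].$$
The first sum is at most $\eta\rho(\varphi)$ in absolute value. For the second sum, note that
$$|(\Psi^e-\Psi)\varphi(U)|\le
\begin{cases}
4(\Gamma^e-\Gamma)/(1+|U^e|)&\text{if }\Delta_e\le1,\\
4\le4\chi(Y_e)&\text{if }\Delta_e>1.
\end{cases}$$
By Lemma \ref{lem:triple}, the second sum is $O(\lambda)$.
\end{proof}

The weighted identity forces $\Gamma$ to concentrate.

\begin{lemma}\label{lem:conc}
$\E\chi(\Gamma-1)\lesssim\lambda$.
\end{lemma}

\begin{proof}
We first record a covariance bound. Suppose that $\theta$ is $1$-Lipschitz and that $|b'(x)|\le1/(1+x^2)$. Then $\Gamma\pm\theta(\Gamma)$ and $\arctan U\pm b(U)$ are nondecreasing functions of $X$. Adding the resulting Harris inequalities in pairs gives
\begin{equation}\label{eq:newman}
|\Cov(\theta(\Gamma),b(U))|\le\Cov(\Gamma,\arctan U)\le2\pi\lambda,
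\end{equation}
where the last step uses \eqref{eq:Gamma} and Lemma \ref{lem:pair}.

Now take $\varphi(x):=x/(1+x^2)$ and $h(x):=x\varphi(x)-\varphi'(x)$. Both $|h'|$ and $|\varphi''|$ are bounded by a constant multiple of $1/(1+x^2)$. By Lemma \ref{lem:smooth}, $\rho(\varphi)\lesssim\lambda$ and $\E h(U)=O(\lambda)$. Since $\Psi_1\cdot(\Gamma-1)=\chi(\Gamma-1)$, Lemma \ref{lem:weighted} and \eqref{eq:newman} yield
$$\E[\chi(\Gamma-1)\varphi'(U)]=\E\big[\Psi_1\big(\Gamma\varphi'(U)-U\varphi(U)\big)\big]+\Cov(\Psi_1,h(U))+\E\Psi_1\,\E h(U)=O(\lambda).$$
The function $\chi$ is $2$-Lipschitz, so a second use of \eqref{eq:newman} gives $\E\chi(\Gamma-1)\,\E\varphi'(U)=O(\lambda)$. By \eqref{eq:wass} and the bound $\E\chi(\Gamma-1)\le2$, we may replace $\E\varphi'(U)$ here by $\E\varphi'(Z)$. The latter equals $\E[Z^2/(1+Z^2)]$, which is a positive constant.
\end{proof}

\subsection{Proof of the Bound}

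\begin{prop}\label{ppn:kol}
$d_K\lesssim\lambda$.
\end{prop}

\begin{proof}
Fix $z\in\R$. Let $\varphi$ be the bounded solution of Stein's equation for $\one\{x\le z\}$, with the version
$$\varphi'(x)=x\varphi(x)+\one\{x\le z\}-\Phi(z).$$
By \cite[Lemma 2.3]{CGS}, $|\varphi|\le1$, $|\varphi'|\le1$, and $x\varphi(x)$ is increasing and bounded by $1$ in absolute value. Thus $\varphi$ satisfies the hypothesis of Lemma \ref{lem:weighted}. Also,
$$\varphi'(x)=\text{const}+\int\one\{x>y\}\,\mu(dy)$$
for a signed measure $\mu$ of total variation at most $3$. It follows that
\begin{equation}\label{eq:covM}
|\Cov(\Gamma,\varphi'(U))|\le3M,
\end{equation}
and that $|R_e(\varphi)|\le Y_e\int\one\{U\le y<U^e\}\,|\mu|(dy)$. For each $y$,
\begin{align*}
\sum_ea_ep_e\E[Y_e\one\{U\le y<U^e\}]
&=\sum_{e\sim f}a_ea_fp_{e\cup f}\,\P(U^{f\setminus e}\le y<U^{e\cup f})\\
&\le\frac1q\sum_{e,f}c_{ef}\,\P(U\le y<U^{e\cup f})=\frac1q\Cov(\Gamma,\one\{U>y\}).
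\end{align*}
Therefore
\begin{equation}\label{eq:rhoM}
\rho(\varphi)\le3M/q.
\end{equation}
By \eqref{eq:stein}, \eqref{eq:covM}, and \eqref{eq:rhoM}, we have $|\P(U\le z)-\Phi(z)|\le6M/q$. It remains to prove that $M\lesssim\lambda$.

Choose $\eta:=q/6$. By Stein's equation,
$$\E\big[\Psi_\eta(\one\{U\le z\}-\Phi(z))\big]=-\E\big[\Psi_\eta\big(U\varphi(U)-\Gamma\varphi'(U)\big)\big]-\E[\Psi_\eta\cdot(\Gamma-1)\varphi'(U)].$$
By Lemma \ref{lem:weighted} and \eqref{eq:rhoM}, the first term on the right is at most $M/2+O(\lambda)$ in absolute value. The second is at most $\E\chi(\Gamma-1)$ in absolute value. Moreover, $|\Gamma-1-\Psi_\eta|\le\chi(\Gamma-1)/\eta$. Since $\E\Gamma=1$, Lemma \ref{lem:conc} now gives
$$\Cov(\Gamma,\one\{U>z\})=\big|\E\big[(\Gamma-1)(\one\{U\le z\}-\Phi(z))\big]\big|\le\frac M2+O(\lambda).$$
Taking the supremum over $z$ and using $M\le1$, we obtain $M\lesssim\lambda$.
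\end{proof}

\section{The Laplace Transform of $U$}\label{sec:laplace}

Define a probability measure $\nu$ on $(0,\infty)$, with finite support, by
$$\nu(B):=\sum_ea_ep_e\E[\bar Y_e\one\{Y_e\in B\}].$$
By \eqref{eq:compare},
\begin{equation}\label{eq:nu}
q\lambda\le\int\min\{1,y\}\,\nu(dy)\le\lambda,\qquad\int y\,\nu(dy)\ge q\lambda_3.
\end{equation}
Let
$$k(x):=\frac{1-e^{-x}}{x(q+pe^{-x})}\quad(0<x<\infty),\qquad k(0):=1,\qquad k(\infty):=0.$$
This function is continuous on $[0,\infty]$, and $0\le k\le1/q$.

\begin{prop}\label{ppn:laplace}
Let $L(t):=\E\exp(-tU)$. For every $t>0$,
\begin{equation}\label{eq:laplace}
\frac{L'(t)}{L(t)}\le t\int k(ty)\,\nu(dy).
\end{equation}
In particular, $L(t)\le\exp(t^2/(2q))$. If $p<\frac12$ and $\delta:=\frac12-p$, then also
\begin{equation}\label{eq:laplace2}
\frac{L'(t)}{L(t)}\le t\int\frac{\nu(dy)}{1+\delta ty}.
\end{equation}
\end{prop}

\begin{proof}
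Let $A_e:=\E_e\exp(t\Delta_e)$. This variable does not depend on the coordinates in $e$, and it is nondecreasing in the others. It satisfies $\E_e\exp(-tU)=A_e\exp(-tU^e)$. By \eqref{eq:plant} and Harris' inequality,
\begin{align*}
L'(t)&=\sum_ea_ep_e\E[\exp(-tU)-\exp(-tU^e)]\\
&=\sum_ea_ep_e\E[\exp(-tU)(1-A_e^{-1})]\le L(t)\sum_ea_ep_e\E[1-A_e^{-1}].
\end{align*}
Fix the coordinates outside $e$. Then $\Delta_e$ takes values in $[0,Y_e]$ and has mean $\theta Y_e$, where $\theta:=\bar Y_e/Y_e\in[q,1]$. With $s:=\exp(tY_e)-1$, convexity gives $A_e\le1+\theta s$. Hence
$$1-A_e^{-1}\le\frac{\theta s}{1+\theta s}\le\frac{\theta s}{1+qs}=t\,\bar Y_e\,k(tY_e).$$
This proves \eqref{eq:laplace}, and the bound on $L$ follows from $k\le1/q$. Finally,
$$\frac1{k(x)}=\frac x2\coth\frac x2+\Big(\frac12-p\Big)x\ge1+\delta x,$$
which gives \eqref{eq:laplace2}.
\end{proof}

\section{Proof of Theorem \ref{thm:LF}, Theorem \ref{thm:rate} and Corollary \ref{cor:third}}\label{sec:proofs}

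\begin{proof}[Proof of Theorem \ref{thm:LF}]
Conditions $(b)$ and $(c)$ are equivalent by \eqref{eq:var}, and $(b)$ implies $(a)$ by \eqref{eq:wass}.

Assume $(a)$. By Proposition \ref{ppn:laplace}, the variables $\exp(-tU_n)$ are bounded in $L^2$ for each $t>0$. Hence $\log L_n(t)\to t^2/2$. Let $\nu_\infty$ be a subsequential weak limit of the measures $\nu_n$ on the compact space $[0,\infty]$. Integrating \eqref{eq:laplace} and using bounded convergence, we get
$$\frac{t^2}2\le\int_0^ts\int k(sy)\,\nu_\infty(dy)\,ds\qquad\text{for all }t>0.$$
The inner integral tends to $\nu_\infty(\{0\})$ as $s\to\infty$. Dividing by $t^2/2$ and letting $t\to\infty$ shows that $\nu_\infty(\{0\})=1$. Thus $\nu_n$ converges weakly to the point mass at $0$, and \eqref{eq:nu} gives $\lambda_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Part $(i)$ is \eqref{eq:wass} together with Proposition \ref{ppn:kol}. Applying it with $p=\frac12$ gives the upper bound in $(ii)$.

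For the lower bound, let $\delta=\frac12-p>0$ and $d:=\min\{d_K,d_W\}$. All constants below are absolute. For $0<t\le1$,
$$\frac1{1+\delta ty}\le1-\frac{\delta t}2\min\{1,y\}.$$
Integrate \eqref{eq:laplace2} over $[0,1]$, and use \eqref{eq:nu} and $q\ge\frac12$. This gives $\log L(1)\le\frac12-\frac{\delta\lambda}{12}$. Since $\lambda\le2$ by \eqref{eq:var}, it follows that
\begin{equation}\label{eq:deficit}
\E e^{-Z}-\E e^{-U}\ge\frac{\delta\lambda}{12}.
\end{equation}
We show that the far lower tail accounts for at most half of this lower bound.

Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For $R\ge0$, write $e^{-x}=h_1(x)+h_2(x)$, where $h_2(x):=e^{-x}\zeta(x+R)$. Both $\|h_1'\|_\infty$ and $\|h_1'\|_{L^1}$ are at most $C_1e^R$. Hence
\begin{equation}\label{eq:h1}
|\E h_1(U)-\E h_1(Z)|\le C_1e^Rd.
\end{equation}
The first three derivatives of $h_2$ are bounded in absolute value by $Ce^{-R}e^{-2x}$. The function
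$$\varphi(x):=-\int_0^1\E h_2'\big(sx+\sqrt{1-s^2}\,Z\big)\,ds$$
solves $\varphi'(x)-x\varphi(x)=h_2(x)-\E h_2(Z)$. To see this, differentiate $\E h_2(sx+\sqrt{1-s^2}Z)$ in $s$ and use Gaussian integration by parts. The formula for $\varphi$ gives
$$|\varphi'(x)|+|\varphi''(x)|\le C'e^{-R}(1+e^{-2x}).$$
So Lemma \ref{lem:smooth} applies with $w(x)=2C'e^{-R}(1+e^{-2x})$. By Proposition \ref{ppn:laplace}, $\E e^{-2U}\le e^4$. Therefore
\begin{equation}\label{eq:h2}
|\E h_2(U)-\E h_2(Z)|\le C_2e^{-R}\lambda,
\end{equation}
where we may take $C_2\ge1$. Choose $R$ so that $e^R=24C_2/\delta$. Then \eqref{eq:deficit}, \eqref{eq:h1}, and \eqref{eq:h2} give $\delta\lambda/24\le24C_1C_2\,d/\delta$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:third}]
As $t\downarrow0$, the left side of \eqref{eq:laplace2} is $t-\frac12t^2\E U^3+O(t^3)$. The right side is $t-\delta t^2\int y\,\nu(dy)+O(t^3)$. By \eqref{eq:nu},
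$$\E U^3\ge(1-2p)\int y\,\nu(dy)\ge\tfrac12(1-2p)\lambda_3.$$
Next, take $\varphi(x)=x^2$ in \eqref{eq:stein}. Here $R_e(\varphi)=-\Delta_e^2\le0$, so \eqref{eq:Gamma} and Lemma \ref{lem:pair} give $\E U^3\le2\Cov(\Gamma,U)\le4\lambda_3$. The remaining statements follow from Theorem \ref{thm:rate}$(ii)$. Indeed, $\lambda\le\lambda_3$ always holds, and $\lambda_3\le\max\{1,K\}\lambda$ when all $Y_e\le K\sigma$.
\end{proof}

\section{Proof of Proposition \ref{ppn:degree} and the Applications}\label{sec:degree}

\begin{proof}[Proof of Proposition \ref{ppn:degree}]
Take $\sigma=1$. All sets below are nonempty, and $\lesssim_r$ hides constants depending only on $r$. Since $p_TD(T)=\sum_{e\supseteq T}a_ep_e$,
$$\ell=\sum_Tp_TD(T)\chi(D(T))=\sum_ea_ep_e\sum_{T\subseteq e}\chi(D(T)).$$
If $T\subseteq e$, then $\E Y_e\ge D(T)$. On $[0,\infty)$, the convex increasing function $x^2/(1+x)$ lies between $\chi/2$ and $\chi$. Jensen's inequality therefore gives $\chi(D(T))\le2\E\chi(Y_e)$, and so $\ell\le2^{r+1}\lambda$.

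For the reverse bound, group the hyperedges $g\sim e$ according to $T=g\cap(e\cup f)$. This shows that $\E Y_e^f\le\sum_{T\subseteq e\cup f,\ T\sim e}D(T)$. By \eqref{eq:sizebias} and Jensen's inequality,
$$\lambda=\sum_{e\sim f}a_ea_fp_{e\cup f}\E\min\{1,Y_e^f\}\le\sum_{e\sim f}\ \sum_{T\subseteq e\cup f,\ T\sim e}a_ea_fp_{e\cup f}\min\{1,D(T)\}.$$
Given $(e,f,T)$, put $A:=e\cap(f\cup T)$ and $B:=f\cap(e\cup T)$. Then
\begin{equation}\label{eq:ABT}
A\sim B,\qquad A\sim T,\qquad A\cup B=A\cup T,
\end{equation}
and $p_{e\cup f}=p_{A\cup B}\,p_{e\setminus A}\,p_{f\setminus B}$. Summing over $e\supseteq A$ and $f\supseteq B$, we obtain
$$\lambda\le\sum_{A,B,T}p_{A\cup B}D(A)D(B)\min\{1,D(T)\},$$
where the sum is over triples that satisfy \eqref{eq:ABT}. Only sets of size at most $r$ contribute.

For $y,z\ge0$ we have $y\min\{1,z\}\le\chi(y)+\chi(z)$. Also, $(A,B)$ leaves at most $4^r$ choices for $T$, and $(A,T)$ leaves at most $4^r$ choices for $B$. Hence
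$$\lambda\lesssim_r\sum_{A\sim S}p_{A\cup S}D(A)\chi(D(S)).$$
The definition of $D$ gives, for every set $R$,
\begin{equation}\label{eq:sumout}
\sum_{A\supseteq R}p_{A\setminus R}D(A)\le2^rD(R).
\end{equation}
We apply this with $R=A\cap S$, and then use the inequality $\chi(x)y\le x\chi(x)+x\chi(y)$ for $x,y\ge0$:
$$\lambda\lesssim_r\sum_{R\subseteq S}p_S\,\chi(D(S))D(R)\le2^r\ell+\sum_R\chi(D(R))\sum_{S\supseteq R}p_SD(S)\le2^{r+1}\ell.$$
The last step is \eqref{eq:sumout} again.

Finally, \eqref{eq:hoeffding} gives $\sum_Tp_TD(T)^2\le q^{-r}\sigma^2$. So $\ell_n\to0$ is equivalent to \eqref{eq:explicit}, and Theorem \ref{thm:LF} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gnp}]
Let $V$ be the edge set of $K_n$, and let $a_e=1$ when $e$ is the edge set of a copy of $H_n$. By symmetry, every $Y_e$ has the law of $Y_n$. Then \eqref{eq:var} gives $\lambda_n^*\le\lambda_n\le\lambda_n^*/q$. Now apply Theorems \ref{thm:LF} and \ref{thm:rate}.
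\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:motif}]
Part $(i)$ is a special case of Proposition \ref{ppn:degree}. Now fix $p_n=p$, and let the constants in $\asymp$ and $O(\cdot)$ depend on $p$ and $r$. For $v\in T$ we have $\deg(T)\le\deg(v)$, and also $\sum_{T\ni v}\deg(T)\le2^r\deg(v)$. Hence $\sum_T\deg(T)^j\asymp\sum_v\deg(v)^j$ for $j=2,3$. By \eqref{eq:hoeffding}, $\sigma_n^2\asymp\sum_v\deg(v)^2$. In particular $D(T)=O(\sigma_n)$, so
$$\lambda_n\asymp\ell_n\asymp\frac{\sum_v\deg(v)^3}{(\sum_v\deg(v)^2)^{3/2}}.$$
This ratio tends to zero exactly when $\max_v\deg(v)^2=o(\sum_v\deg(v)^2)$, which proves $(ii)$. Since $Y_e\le\sum_{v\in e}\deg(v)=O(\sigma_n)$, part $(iii)$ follows from Theorem \ref{thm:rate} and Corollary \ref{cor:third}.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show that the threshold $\frac12$ cannot be moved.

\begin{example}[The third moment condition needs $p<\frac12$ and positivity]\label{ex:third}
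Let all $p_i$ equal $p$. If $p=\frac12$, then $F=X_1$ has third central moment zero. If $p>\frac12$, choose $m$ with $s:=p^m<\frac12$, and let $F=X_1+bX_2\cdots X_{m+1}$. Its third central moment is
$$p(1-p)(1-2p)+b^3s(1-s)(1-2s),$$
which vanishes for some $b>0$. For any $p$, the polynomial $X_1-X_2$ also has third central moment zero. Each of these variables takes at most four values, so none is close to normal.
\end{example}

\begin{example}[The lower bound fails at $p=\frac12$]\label{ex:half}
Let all $p_i=\frac12$. Klartag and Sodin \cite{KS} showed that there are unit vectors $\theta\in\R^n$ for which $\sum_i\theta_i(2X_i-1)$ is within $O(1/n)$ of $N(0,1)$ in Kolmogorov distance. By symmetry we may assume that all $\theta_i\ge0$. Then $F=2\sum_i\theta_iX_i$ has $d_K=O(1/n)$, whereas $\lambda\ge\sum_i\theta_i^3\ge n^{-1/2}$.
\end{example}

In unbounded degree, $\lambda$ cannot be replaced by $\ell$.

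\begin{example}[The explicit criterion needs bounded degree]
Let all $p_i=p$, and let $F_n=\prod_{i=1}^n(1+X_i/\sqrt n)-1$. Then $F_n/\E F_n$ has a nondegenerate lognormal limit, and $\sigma_n\asymp\E F_n$. Here $D(T)=n^{-|T|/2}(1+p/\sqrt n)^{n-|T|}$, so $\max_TD(T)/\sigma_n\to0$. Thus \eqref{eq:explicit} holds although $U_n$ is not asymptotically normal.
\end{example}

The last two examples connect the criterion with the models of \cite{Rucinski} and \cite{ABD}.

\begin{example}[A fixed graph in $G(n,p_n)$]
Fix a graph $H$ without isolated vertices, and let $p_n\le p<1$. For a subgraph $J\subseteq H$ with at least one edge, put $m_J:=n^{v(J)}p_n^{e(J)}$, and let $m:=\min_Jm_J$. An edge set $T$ that forms a copy of $J$ has $D(T)\asymp m_H/m_J$. Hence $\sigma_n^2\asymp m_H^2/m$ and $\ell_n\asymp\min\{1,m^{-1/2}\}$. We recover Ruci\'nski's condition $m\to\infty$ and the upper bounds of \cite{BKR,PS}. For $p<\frac12$, Theorem \ref{thm:rate} shows that these bounds are of the right order.
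\end{example}

\begin{example}[Monochromatic edges in the sparse regime]\label{ex:mono}
Let $T_n$ count the monochromatic edges of a graph $G_n$ with degrees $d_v$, when each vertex is red with probability $p_n\to0$. Then
$$T_n-\E T_n=-(1-2p_n)\sum_vd_v(X_v-p_n)+2\sum_{\{u,v\}\in E(G_n)}(X_u-p_n)(X_v-p_n).$$
The variance of the second term is $O(p_n)$ times that of the first. So the linear case of Theorem \ref{thm:LF} decides the question. With $s_n:=\sum_vd_v^2$, the standardized $T_n$ is asymptotically normal if and only if
$$\sum_{v:\,d_v^2>\varepsilon p_ns_n}d_v^2=o(s_n)\qquad\text{for every }\varepsilon>0.$$
This is the truncated form of the sufficient third moment condition in \cite[Theorem 1.2]{ABD}.
\end{example}

\end{document}
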